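\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}
\title{Prescribing the heat trace asymptotics of a planar domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that, from some index on, the Dirichlet heat trace coefficients of a smooth strictly convex planar domain can be any real sequence of size $O(C^nn!)$. Domains whose heat trace expansion terminates are dense. Every non-circular ellipse is a limit of non-analytic ovals which share all of its coefficients and have a shorter periodic billiard orbit. These examples are of Gevrey class $\frac32$, and this is sharp: the coefficients decide whether the boundary is of Gevrey class $\gamma$ exactly when $\gamma\ge\frac32$.
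\\MSC 2020: 35K08, 35P20, 58J50, 58J53
\end{abstract}
\maketitle

\section{Introduction}\label{S1}

\subsection{Heat trace asymptotics}
In this paper a {\it domain} is a bounded simply connected open set $\Omega\subset\R^2$ with smooth boundary. Let $s$ be arc length on $\partial\Omega$, let $\kappa(s)$ be the curvature, and let $\Delta\ge0$ be the Dirichlet Laplacian. As $t\downarrow0$,
$$\Tr e^{-t\Delta}\sim(4\pi t)^{-1}\sum_{n=0}^\infty a_n(\Omega)t^{n/2}\,.$$
Here $a_0$ is the area, $a_1=-\frac12\sqrt\pi|\partial\Omega|$, and $a_2=\frac23\pi$. Give $\kappa^{(j)}$ the weight $j+1$. For $n\ge3$, $a_n$ is the integral over $\partial\Omega$ of a universal differential polynomial in $\kappa$ of weight $n-1$, each monomial of which contains an even number of derivatives \cite{G04,Mel,Sm}. We say that $\Omega$ is {\it of class $G^\gamma$} if $|\kappa^{(j)}|\le C^{j+1}j!^\gamma$ for some $C$ and all $j$. Thus $G^1$ is the real analytic class.

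\subsection{Earlier work}
Berry and Howls \cite{BH} conjectured that the series above diverges factorially, at a rate fixed by the length of a shortest accessible periodic billiard orbit. Van den Berg, Gilkey, and Kirsten \cite{BGK} record pairs of smooth planar regions with equal coefficients and different shortest orbits. These pairs are obtained by rearranging pieces of the boundary. They ask for a pair of simply connected real analytic domains, where no such rearrangement is available. For closed manifolds they prove a factorial upper bound in the real analytic category, and they construct smooth metrics for which the absolute values of the coefficients exceed any given sequence; see \cite{GM,LLT} for related growth estimates. These results do not prescribe the values of the heat trace coefficients, and they give no means of making them small.

The coefficients are also a basic source of rigidity. Melrose \cite{Mel} showed that $a_{2j+3}$ is a non-zero multiple of $\int|\kappa^{(j)}|^2ds$ modulo lower order terms. This underlies the compactness of isospectral sets \cite{OPS}, and it is a step in the proof by Hezari and Zelditch \cite{HZ} that nearly circular ellipses are determined by their spectra. Similar definite leading terms allow the heat trace to detect the Sobolev regularity of a potential \cite{SZ}. Real analyticity of a metric has been characterized by means of eigenfunction triple products \cite{GS}.

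We address three questions raised by this work. Which sequences occur as heat trace coefficients? Do the coefficients single out a real analytic domain such as an ellipse? How much of the regularity of the boundary do they detect?

\subsection{Prescribing the coefficients}
\begin{theorem}\label{T1}
Let $\Omega$ be a real analytic domain which is not a disk. There exists $\delta>0$ so that if $c_n=O(\delta^nn!)$ is any real sequence, then every $C^\infty$ neighborhood of $\Omega$ contains a domain $\Omega_1$ of class $G^{3/2}$ with
$$a_n(\Omega_1)=c_n\quad\text{for all sufficiently large }n\,.$$
\end{theorem}

Real analytic domains are dense, and $a_n(\lambda\Omega)=\lambda^{2-n}a_n(\Omega)$. The next result is therefore an immediate consequence.

\begin{theorem}\label{T2}\ \begin{enumerate}
\item The domains with only finitely many non-zero heat trace coefficients are dense in the $C^\infty$ topology.
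\item If $c_n=O(C^nn!)$ for some $C$, then there is a strictly convex domain with $a_n=c_n$ for all sufficiently large $n$.
\end{enumerate}\end{theorem}

Thus the heat trace expansion of a smooth oval need not diverge. It can terminate, as that of a polygon does \cite{BS}.

\subsection{Ellipses}
Near an ellipse we can control all of the coefficients at once. Let $\ell(\Omega)$ be the infimum of the lengths of the periodic billiard orbits.

\begin{theorem}\label{T3}
Let $\Omega$ be an ellipse which is not a disk. Every $C^\infty$ neighborhood of $\Omega$ contains a strictly convex domain $\Omega_1$ such that:
\begin{enumerate}
\item $a_n(\Omega_1)=a_n(\Omega)$ for every $n\ge0$.
\item $\ell(\Omega_1)<\ell(\Omega)$.
\item $\Omega_1$ is of class $G^{3/2}$ and is not of class $G^\gamma$ for any $\gamma<\frac32$.
\end{enumerate}\end{theorem}

The disk must be excluded, since it is determined by $a_0$ and $a_1$.

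\subsection{The Gevrey threshold}
The exponent $\frac32$ is intrinsic to the problem.

\begin{theorem}\label{T4}
Let $\gamma\ge\frac32$. The following conditions on a domain are equivalent:
\begin{enumerate}
\item $\Omega$ is of class $G^\gamma$.
\item There is $C$ so that $|a_n(\Omega)|\le C^nn!^{\gamma-1/2}$ for all $n\ge3$.
\item There is $C$ so that $(-1)^ja_n(\Omega)\le C^nn!^{\gamma-1/2}$ for all $n=2j+3$, $j\ge0$.
\end{enumerate}\end{theorem}

Hence each class $G^\gamma$ with $\gamma\ge\frac32$ is spectrally determined, and a domain isospectral to a real analytic one is of class $G^{3/2}$. By Theorem~\ref{T3}, no condition on the coefficients characterizes $G^\gamma$ when $1\le\gamma<\frac32$. Since (3) implies (2), the bound in Theorem~\ref{T2}~(2) cannot be replaced by any bound $M_n$ for which $(M_n/n!)^{1/n}$ is unbounded.

\begin{remark}\rm
Only one of the two domains in Theorem~\ref{T3} is real analytic. We do not settle the question in \cite{BGK} as posed, which requires both to be. Nor do we decide whether the full spectrum detects real analyticity of the boundary.
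\end{remark}

\subsection{Leading term analysis}
The usual leading term of $a_n$ is definite, which suggests that a rough perturbation can push $a_n$ in one direction only. We shall see that this term dominates only at frequencies $k\gg n^{3/2}$. When $k\asymp n^{3/2}$, all powers of the curvature contribute equally to the second variation, and they add up to the entire function
\begin{equation}\label{E1.a}
\Phi(x)=\sum_{q\ge0}\Phi_qx^q:=\left(\mathbb E\,e^{-x\mathfrak B}\right)^2,
\end{equation}
evaluated at an imaginary multiple of $\kappa n^{3/2}/k$. Here $\mathfrak B$ is the area under the normalized Brownian excursion. The curve $\Phi(i\R)$ winds infinitely often about the origin. Consequently, perturbations placed at points of different curvature can cancel each other.

We need two classical facts about $\mathfrak B$; both are in the survey \cite{Ja}. Let $K_0:=-\frac12$ and $K_p:=\frac{3p-4}4K_{p-1}+\sum_{0<i<p}K_iK_{p-i}$, and let $-\alpha_1>-\alpha_2>\cdots$ be the zeros of the Airy function. By Tak\'acs \cite{Ta} and Darling \cite{Da}, respectively,
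\begin{equation}\label{E1.b}
\mathbb E\,\mathfrak B^p=\frac{4\sqrt\pi\,2^{-p/2}p!\,K_p}{\Gamma(\frac{3p-1}2)},\qquad
\mathbb E\,e^{-x\mathfrak B}=\sqrt{2\pi}\,x\sum_{j\ge1}e^{-2^{-1/3}\alpha_jx^{2/3}}\quad(x>0)\,.
\end{equation}
The second identity extends analytically to $|\arg x|<\frac34\pi$.

\subsection{Outline of the paper}
In Section~\ref{S2} we express the variations of the coefficients by the Dirichlet-to-Neumann operator. In Section~\ref{S3} we introduce a Banach space of formal series, modelled on an indeterminate moment problem, which allows us to treat all coefficients simultaneously. Section~\ref{S4} contains the leading term analysis. Theorems~\ref{T1}, \ref{T3}, and \ref{T4} are proved in Sections~\ref{S5}, \ref{S6}, and \ref{S7}.

\section{Variational formulae}\label{S2}

We normalize the perimeter to be $2\pi$ and write $\kappa=\sum\hat\kappa(k)e^{iks}$ and $\br x:=1+|x|$. The local formulae define, for every smooth periodic function $\kappa$, the formal series
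\begin{equation}\label{E2.a}
\cH(\kappa):=\sum_{n\ge3}a_nt^{n/2}=2\pi\sum_{p\ge2}\ \sum_{l_1+\dots+l_p=0}H^{[p]}(l)\,\hat\kappa(l_1)\cdots\hat\kappa(l_p)\,.
\end{equation}
The coefficient $H^{[p]}_n(l)$ of $t^{n/2}$ in $H^{[p]}(l)$ is a symmetric homogeneous polynomial of degree $n-1-p$. Similarly, if $F$ is a local expression in $\kappa$, then $F^{[p]}(l)$ denotes the symmetrized coefficient of $\prod_{j\le p}\hat\kappa(l_j)e^{il_js}$ in $F$.

\subsection{The Dirichlet-to-Neumann operator}
Let $\mathbf n$ be the outward unit normal and let $z>0$. If $(\Delta+z^2)\phi=0$ in $\Omega$ and $f=\phi|_{\partial\Omega}$, set $\cN f:=\partial_{\mathbf n}\phi$. This is a classical pseudo-differential operator of order $1$ with parameter \cite{BFK}. Put $\cM:=\cN+\frac12\kappa$. Let $y$ be the distance to the boundary, let $J:=1-y\kappa$, and let $D:=-i\partial_s$. Then $J^{1/2}\phi$ is annihilated by $\partial_y^2-z^2-L$, where
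$$L:=J^{-1/2}DJ^{-1}DJ^{-1/2}-\textstyle\frac14\kappa^2J^{-2}\,.$$
By the usual factorization (see \cite{LU}), the symbol of $\cM$ is the value at $y=0$ of the unique formal solution, with positive principal symbol, of
\begin{equation}\label{E2.b}
\cM^2-\partial_y\cM=z^2+L\,.
\end{equation}
At $y=0$ the principal symbol is $\mu(\xi):=(z^2+\xi^2)^{1/2}$.

If $B$ is a formal symbol, let $\sigma_n(B)(s,\xi,z)$ be its component of degree $1-n$ in $(\xi,z)$. We define the {\it density} of $B$ to be
$$-2\sum_{n\ge3}\frac{t^{n/2}}{\Gamma(\frac n2-1)}\int_\R\sigma_n(B)(s,\xi,1)\,d\xi\,,$$
and we let $\tau(B)$ be its integral with respect to $s$. The functional $\tau$ vanishes on differential operators and, by integration by parts, on commutators. Let $b=\sum b_nt^{n/2}$ be the density of $\cM$. Each $b_n$ is a differential polynomial of weight $n$.

Let $E$ be the Euler--Lagrange expression of $\cH$, so that $\cH'(\kappa)h=\int Eh\,ds$. By translation invariance, $\kappa E'$ is a total derivative. We write $\kappa E'=Z'$, where the coefficients of $Z$ are differential polynomials without constant term. A {\it motion} is a pair $(\rho,v)$ of periodic functions with $v'=-\kappa\rho$. Moving the curve with outward normal velocity $\rho$ and tangential velocity $v$ preserves arc length, turns the tangent at the rate $\vartheta:=\kappa v-\rho'$, and changes $\kappa$ at the rate $h:=\vartheta'$.

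\begin{lemma}\label{L2.1}\ \begin{enumerate}
\item The variation of $a_n$, $n\ge3$, under any normal velocity $\rho$ is $\int\rho b_n\,ds$.
\item $b=-E''-\kappa Z$.
\item For two motions $(\rho_i,v_i)$,
\begin{align*}
\cH''(\kappa)(h_1,h_2)={}&-\tau(\rho_1\cM\rho_2\cM)\\
&+\int\{Z\vartheta_1\vartheta_2+b(\kappa v_1v_2-v_1\rho_2'-v_2\rho_1')\}\,ds\,.
\end{align*}
\end{enumerate}\end{lemma}

\begin{proof}
Let $\{\lambda_j,\phi_j\}$ be the Dirichlet spectral resolution and let $\zeta=z^2$. Green's formula gives $\partial_\zeta\cN=\sum(\lambda_j+\zeta)^{-2}\partial_{\mathbf n}\phi_j\otimes\partial_{\mathbf n}\phi_j$. By Hadamard's formula $\dot\lambda_j=-\int\rho(\partial_{\mathbf n}\phi_j)^2ds$, the variation of $\Tr(\Delta+\zeta)^{-q}$ for large $q$ is
$$\frac{(-1)^{q-1}}{(q-1)!}\Tr(\rho\,\partial_\zeta^q\cN)\,.$$
Comparing the expansions as $\zeta\to\infty$ yields Assertion (1).

For a motion, integration by parts gives $\int Eh=-\int(E''+\kappa Z)\rho$. The only constraint on $\rho$ is $\int\kappa\rho=0$. So on each boundary curve, the coefficient of $t^{n/2}$ in $b+E''+\kappa Z$ is a constant multiple of $\kappa$. Any two finite jets occur on a common boundary curve, so the constant is universal. It has weight $n-1>0$ and hence vanishes. This proves Assertion (2).

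We have $\int f\cN f\,ds=\int_\Omega(|\nabla\phi|^2+z^2\phi^2)$. Under a motion, with $f(s)$ held fixed, the boundary value of $\dot\phi$ is $-\rho\cN f-vf'$. Differentiating gives
\begin{equation}\label{E2.c}
\dot\cN=-\cN\rho\cN+z^2\rho-\partial_s\rho\partial_s+\partial_sv\cN-\cN v\partial_s\,.
\end{equation}
On the level of symbols this is a universal identity between jets, so it holds for arbitrary $\kappa$. Now let a dot denote the derivative in the direction $h_2$. Differentiate $Z'=\kappa E'$ and Assertion (2), and integrate by parts:
\begin{align*}
\int\dot Eh_1&=\int\dot E'(\rho_1'-\kappa v_1)=\int\{\dot b\rho_1+h_2(Z\rho_1+E'v_1)\}\\
&=\int\{\dot b\rho_1+\vartheta_2(Z\vartheta_1+bv_1)\}\,.
\end{align*}
By Equation (\ref{E2.c}), $\int\dot b\rho_1=\tau(\rho_1\dot\cN)=-\tau(\rho_1\cM\rho_2\cM)-\int b\,v_2\rho_1'$. Assertion (3) follows.
\end{proof}

\subsection{The structure of the symbol}
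An {\it elementary symbol of degree $p\ge1$} is a function
$$P(\xi)(z^2+\cQ(\xi))^{-\nu},\qquad\cQ(\xi)=\textstyle\sum_i\theta_i(\xi+\xi_i)^2,$$
of the following kind. The {\it shifts} $\xi_0=0,\xi_1,\dots,\xi_p$ are the partial sums of a permutation of $(l_1,\dots,l_p)$, and $(\theta_i)$ is a probability vector. The polynomial $P$ is a product of $d\le2p$ factors of the form $\xi+\xi_i$, and $2\nu=d+p-1\ge1$. We regard $\mu$ as an elementary symbol of degree $0$, with $d=0$ and $\nu=-\frac12$. Homogeneous components are obtained by Taylor expansion in $l$.

\begin{lemma}\label{L2.2}
$\cM^{[p]}(l)$ is an integral of elementary symbols of degree $p$ against a signed measure which is independent of $l$ and has total variation at most $C^pp!$. The part of this measure on which $d=2p$ has mass $g_p:=(-2)^{p+1}K_p$.
\end{lemma}

\begin{proof}
Keep the factors $e^{il_js}$ in the order in which they act, and symmetrize at the end. With $\mu_i:=\mu(\xi+\xi_i)$, the part of Equation (\ref{E2.b}) of degree $p$ in $\kappa$ is
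$$(\mu_0+\mu_p-\partial_y)\cM^{[p]}=L^{[p]}-\sum_{0<i<p}\cM^{[i]}\circ\cM^{[p-i]}\,.$$
Here $L^{[p]}$ is a combination of the terms $y^p(\xi+\xi_i)(\xi+\xi_j)$ and, if $p\ge2$, of $y^{p-2}$. The absolute values of its coefficients sum to at most $C^p$. We solve by the terminating series $\sum_j(\mu_0+\mu_p)^{-j-1}\partial_y^j$. By induction, $\cM^{[p]}$ is a combination of monomials consisting of $y^a$, of $d$ factors $\xi+\xi_i$, and of $e\ge1$ factors $(\mu_i+\mu_j)^{-1}$, where $a\le p$, $d\le2p$, and $e+a=d+p-1$.

Let $p!\,m_p$ be the sum of the absolute values of the coefficients, weighted by $2^aa!$. The solution operator at most doubles such a sum. A product costs a factor $\binom{a+a'}a\le\binom pi$. Hence $m_p\le C^p+2\sum_{0<i<p}m_im_{p-i}$, and so $m_p$ grows at most exponentially. Now set $y=0$. We have
$$(\mu_i+\mu_j)^{-1}=\frac12\int_0^1(\theta\mu_i^2+(1-\theta)\mu_j^2)^{-1/2}d\theta\,.$$
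By Feynman's parametrization, a product of $e$ such factors is $2^{-e}$ times a probability average of the functions $(\sum\theta_i\mu_i^2)^{-e/2}$. This gives the representation.

Terms with $d=2p$ arise only from $L^{[1]}$. To find their mass, put $l=0$ and $\beta=\kappa\xi^2$, and solve $M^2-\partial_yM=\mu^2+2\beta y$ by $M=\sum g_p\beta^p(\mu^2+2\beta y)^{(1-3p)/2}$. We get $g_0=1$ and $\sum_{i=0}^pg_ig_{p-i}=(4-3p)g_{p-1}$. This is the recursion satisfied by $(-2)^{p+1}K_p$.
\end{proof}

Use the identity $X^{-\nu}=\Gamma(\nu)^{-1}\int_0^\infty t^{\nu-1}e^{-tX}dt$. After deleting the powers $t^{n/2}$ with $n\le2$, the densities of an elementary symbol and of a product of two are
\begin{gather}
-\frac{2t^{\nu+1}}{\Gamma(\nu)}\int_\R Pe^{-t\cQ}d\xi\,,\label{E2.d}\\
-\frac{2t^{\nu_1+\nu_2+1}}{\Gamma(\nu_1)\Gamma(\nu_2)}\int_0^1\theta^{\nu_1-1}(1-\theta)^{\nu_2-1}\int_\R Pe^{-t\cQ}d\xi\,d\theta\,.\label{E2.e}
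\end{gather}
In (\ref{E2.e}), $P$ is the product of the two numerators and $\cQ=\theta\cQ_1+(1-\theta)\cQ_2$. If some $\nu_i=-\frac12$, the formula holds coefficient by coefficient by analytic continuation in $\nu_i$, and the $\theta$ integral is a finite part. In either formula, write $\cQ=(\xi+\bar\xi)^2+V$ and $P=\sum P_j(\xi+\bar\xi)^j$. Then
\begin{equation}\label{E2.f}
\int_\R Pe^{-t\cQ}d\xi=\sum_j\Gamma(j+\tfrac12)P_{2j}\,t^{-j-1/2}e^{-tV}\,.
\end{equation}
If $\deg P=d$ and the shifts form a set of diameter at most $W$, then $|P_j|\le2^dW^{d-j}$. For real shifts, $V$ is a variance, so $0\le V\le\frac14W^2$.

For example, Lemma~\ref{L2.1}~(3) at $\kappa=0$ and (\ref{E2.e}) give
\begin{equation}\label{E2.g}
H^{[2]}_{2j+3}(k,-k)=\frac{(-1)^j\,\Gamma(j+\frac32)^2}{4\sqrt\pi\,(j+2)!\,(2j+2)!}\,k^{2j}\,.
\end{equation}
For $j=0,1$ the constants are $\sqrt\pi/64$ and $-\sqrt\pi/1024$, in agreement with \cite{Sm}.

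\begin{lemma}\label{L2.3}
If a complex jet satisfies $|\kappa^{(j)}|\le j!R^{j+1}$ for all $j$, then $|b_n|\le(CR)^nn!^{1/2}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L2.2}, $\cM^{[p]}(l)$ is holomorphic and bounded by $C^pp!\mu^{1-p}$ on the set $\sum|l_i|\le c\mu$, with $c>0$ an absolute constant. Let $|\alpha|=n-p$. Cauchy's inequality with radii $c\mu\alpha_i/|\alpha|$ bounds the coefficient of $l^\alpha$ by $C^np!\,|\alpha|!\,\mu^{1-n}/\alpha!$. There are at most $2^n$ pairs $(p,\alpha)$. Thus $|\sigma_n(\cM)|\le(CR)^nn!\mu^{1-n}$, and we integrate in $\xi$.
\end{proof}

\section{A Banach space of formal series}\label{S3}

Fix $A>0$; constants may now depend on $A$. From here on $z$ is complex. Set
$$\Psi(z):=|z|^{2/3}+3|\re z|\,|z|^{-1/3},\qquad u_k:=\Psi(ik/2)=|k/2|^{2/3}\,.$$
The function $\Psi^{3/2}$ is Lipschitz and is comparable to $|z|$. A complex measure $\eta$ on $\C$ {\it represents} the formal series $Y=\sum_{N\ge0}Y_Nt^{(N-1)/2}$ if
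$$\Gamma(\tfrac{N+3}2)Y_N=\int z^Nd\eta\quad\text{for all }N\,.$$
Let $\delta_z$ be the series represented by the unit mass at $z$. Let $\varpi(x):=e^{Ax+A|x|/2}$. Taking infima over representing measures, we define
$$\|Y\|:=\inf_\eta\sup_{u=0,1,\dots}e^{Au}|\eta|\{u\le\Psi<u+1\},\qquad\|Y\|_u:=\inf_\eta\int\varpi(\Psi-u)\,d|\eta|\,.$$
The second norm measures series concentrated near the level $\Psi=u$. It satisfies
\begin{equation}\label{E3.a}
\|Y\|_u\le\varpi(u'-u)\|Y\|_{u'}\,.
\end{equation}
Let $\cS$ be the Banach space of real series with $\|Y\|<\infty$, and let $\cS_0$ be the closure in $\cS$ of the finite series. We complexify when convenient. A set is {\it negligible} if it lies in a compact subset of $\cS_0$. A series is {\it even} if $Y_N=0$ for odd $N$. The projection onto even series is bounded, since $\Psi(-z)=\Psi(z)$. Finally, set
$$T:=-t^{1/2}(t\partial_t+1),\qquad Q_k:=t^{-1/2}\int_0^1e^{-t\theta(1-\theta)k^2}d\theta=\frac{\sqrt\pi}4(\delta_{ik/2}+\delta_{-ik/2})\,.$$
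The last equality is the duplication formula.

\begin{lemma}\label{L3.1}\ \begin{enumerate}
\item $\|t^{n/2}\|\le C^{n+1}/n!$ for $n\ge0$. For fixed $n\ge-1$, $\|t^{n/2}\|_u=O(e^{-Au/2})$. Deleting the powers $t^{n/2}$ with $n\le2$ is bounded for $\|\cdot\|_u$, uniformly in $u\ge0$.
\item Let $v_j\ge0$, and suppose that $\sum_{u\le v_j<u+1}\|Y^{(j)}\|_{v_j}\le\epsilon(u)e^{-Au}$ for $u=0,1,\dots$. Then the coefficientwise sum $\sum Y^{(j)}$ has norm at most $C\sup\epsilon$. For a fixed function $\epsilon(u)$ tending to $0$, these sums form a negligible set.
\item $\|\partial_z^j\delta_z\|_{\Psi(z)}\le C_j\br z^{-j/3}$.
\item $T$ is bounded on $\cS$ and, uniformly in $u$, for $\|\cdot\|_u$. There is a bounded operator $T'$ on $\cS$ with $TT'Y=Y$ whenever $Y_0=0$. Both operators reverse parity.
\end{enumerate}\end{lemma}

\begin{proof}
A multiple of $z^{-N}|dz|$ on the circle $|z|=(N+1)^{3/2}$ represents $t^{(N-1)/2}$. Also $|Y_N|\le C_Ne^{Au/2}\|Y\|_u$. This gives Assertion (1).

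The bound in Assertion (2) holds because $e^{-A|x|/2}$ is summable over the integers. If $\epsilon(u)\to0$, then the part of the resulting measure on $\{\Psi\ge u\}$ contributes uniformly little for large $u$. The rest represents series with $|Y_N|\le C^{N+1}$, which form a negligible set by Assertion (1).

Assertion (3) is Cauchy's formula on the circle of radius $\br z^{1/3}$ about $z$, on which $\Psi=\Psi(z)+O(1)$.

The moments of $T\delta_z$ are $-\Gamma(\frac{N+3}2)\Gamma(\frac N2)^{-1}z^{N-1}$. Euler's beta integral therefore gives
$$T\delta_z=-\frac1{2\sqrt\pi}\int_0^1\partial_w^2(w\delta_w)\big|_{w=xz}\frac{x\,dx}{\sqrt{1-x^2}},\qquad T'\delta_z=-\frac{4z}{\sqrt\pi}\int_0^1\delta_{xz}\sqrt{1-x^2}\,dx\,,$$
where $T'$ is the inverse weighted shift. Since $\Psi(xz)=x^{2/3}\Psi(z)$, Equation (\ref{E3.a}) supplies a factor $\exp(-c(1-x)|z|^{2/3})$. The two integrations thus gain $\br z^{-1/3}$ and $\br z^{-1}$, respectively. By Assertion (3), both series are bounded for $\|\cdot\|_{\Psi(z)}$. Now integrate against $\eta$, and use Equation (\ref{E3.a}) and Assertion (2).
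\end{proof}

\begin{lemma}\label{L3.2}
Fix $C_0$. Let $u\ge0$, $p\ge1$, and $U:=u+p$. Let $2\omega\ge-1$ be an integer. Suppose that $V\in\C$ satisfies $|V-r^2|\le C_0pU^2$ for some $0\le r\le u^{3/2}$. Then
$$\|t^\omega e^{-tV}\|_u\le C^{p+\omega}\,\Gamma(\omega+2)\,p^{-\omega-1}U^{-2\omega-1/2}\,.$$
\end{lemma}

\begin{proof}
By the binomial series, $t^\omega e^{-tV}$ is represented by
$$(2\pi i)^{-1}\Gamma(\omega+2)z^2(z^2+V)^{-\omega-2}dz$$
on any contour enclosing the zeros of $z^2+V$. Take the contour $\Psi=u+C_1p$. On and outside it, both of $|z\pm ir|$ are at least $c(\Psi^{3/2}-r)\ge cC_1pU^{1/2}$ and at least $|\re z|$, and one of them is at least $|z|\ge cU^{3/2}$. If $C_1$ is large, it follows that
$$|z^2+V|\ge cU^{3/2}(pU^{1/2}+|\re z|)\,.$$
On the contour, $|z|^2\le CU^3$, and $|\re z|$ is comparable to the arc length to the imaginary axis. As $\omega+2\ge\frac32$ and $\varpi(C_1p)\le C^p$, integration gives the result.
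\end{proof}

Let $\cX$ be the Banach space of real sequences $x(k)$, $k\ge1$, with finite norm $\sup_k\{|x(k)|+k^{1/3}|x(k+1)-x(k)|\}$. By Lemma~\ref{L3.1}~(2), the formula
$$\Sigma x:=16\sqrt\pi\sum_{k\ge1}x(k)k^{-1/3}e^{-Au_k}Q_k$$
defines a bounded map from $\cX$ to the even series in $\cS$. The next result says that this map is essentially onto. Its proof uses the classical device behind the indeterminacy of the moment problem for the weight $e^{-|r|^{2/3}}$: this weight is the boundary modulus of a rapidly decaying holomorphic function on a half plane.

\begin{lemma}\label{L3.3}\ \begin{enumerate}
\item To each even $Y\in\cS$ with $\|Y\|\le1$ one can assign $x\in\cX$ with $\|x\|\le C$ so that the differences $Y-\Sigma x$ form a negligible set.
\item Let $\omega_0:=(A/3)^{3/2}$. Then $(T^2+\omega_0^2)\Sigma1\in\cS_0$.
\end{enumerate}\end{lemma}

\begin{proof}
We first move a representing measure away from the imaginary axis. Suppose that $|\re z_0|\le R:=\br{\im z_0}^{1/3}$. Then
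$$\delta_{z_0}=\frac1{2\pi i}\int\delta_z\,e^{(z-z_0)^2/R^2}\frac{dz}{z-z_0}\,,$$
the integral being over the boundary of $\{|\re z|\le2\br{\im z}^{1/3}\}$. On that boundary $|z-z_0|\ge cR$, the exponential is at most $Ce^{-|z-z_0|^2/2R^2}$, and $|\Psi(z)-\Psi(z_0)|\le C(1+|z-z_0|/R)$. So this measure has bounded integral against $\varpi(\Psi-\Psi(z_0))$. At the cost of a constant factor, we may therefore assume that $\eta$ is supported where $|\re z|\ge\br{\im z}^{1/3}$.

Next we move the measure onto the axis. If $\re z>0$, Poisson's formula for the function $z^Ne^{-2Az^{2/3}}$ reads
$$\delta_z=\frac1\pi\int_\R\delta_{ir}\,\frac{\re z}{|z-ir|^2}\,e^{2A(z^{2/3}-(ir)^{2/3})}dr\,.$$
We have $2\re(ir)^{2/3}=|r|^{2/3}$ and $2\re z^{2/3}\le\Psi(z)-|z|^{-1/3}\re z$. On the support of $\eta$,
$$|z-ir|\ge c(|z|+|r|)^{1/3}\br{\Psi(z)-|r|^{2/3}}\,.$$
Hence the kernel is bounded by
$$C\br r^{-1/3}\br{\Psi(z)-|r|^{2/3}}^{-2}e^{A(\Psi(z)-|r|^{2/3})}\,.$$
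For $|r|\ge\frac12$, its $r$ derivative satisfies the same bound with an extra factor $\br r^{-1/3}$. The left half plane is treated by reflection. We integrate against $\eta$ and take the real even part. This gives $Y=\int_0^\infty g(r)Q_{2r}dr$, where $g$ is real and
$$|g(r)|\le C\br r^{-1/3}e^{-Ar^{2/3}},\qquad|g'(r)|\le Cr^{-2/3}e^{-Ar^{2/3}}\quad(r\ge\tfrac12)\,.$$
By Lemma~\ref{L3.1}~(2) and (3), such integrals differ negligibly from their Riemann sums $\frac12\sum_kg(k/2)Q_k$. This proves Assertion (1).

In the same way, $\Sigma1$ agrees modulo $\cS_0$ with a multiple of $\int_\R g(r)\delta_{ir}dr$, where $g$ is smooth and even and equals $|r|^{-1/3}e^{-A|r|^{2/3}}$ for $|r|\ge1$. Since $T^2\delta_z=\frac18\partial_z^3(z\delta_z)$, applying $T^2$ replaces $g$ by $\frac18rg'''$. This is $-(\omega_0^2+o(1))g$ as $|r|\to\infty$, and Assertion (2) follows.
\end{proof}

\section{Leading terms in the heat trace asymptotics}\label{S4}

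For $l\in\R^p$, let $\Lambda=\Lambda(l)$ be the largest absolute value of a sum of some of the $l_i$, and let $u=u(l):=(\Lambda/2)^{2/3}$. The shifts of an elementary symbol form a set of diameter at most $\Lambda$. If $\sum l_i=0$, then $\Lambda=\frac12\sum|l_i|$. We shall combine Lemma~\ref{L3.2} with the inequality
\begin{equation}\label{E4.a}
U^{3e/2}\cdot p^{-\omega-1}U^{-2\omega-1/2}\le p^{-3q/2}\,U^{1/2}\,(p/U)^{q-e/2}\,,
\end{equation}
which holds if $1\le p\le U$ and $2\omega\ge e+q-1$. We begin with an estimate that loses a power of $\Lambda$.

\begin{lemma}\label{L4.1}
If $F$ is one of $b$, $E$, $Z$, then $\|F^{[p]}(l)\|_u\le C^pp!^{-1/2}\br\Lambda^C$. The same bound holds for $H^{[p]}(l)$ when $\sum l_i=0$.
\end{lemma}

\begin{proof}
To avoid zero denominators, add to every $l_i$ a number $\zeta$ with $|\im\zeta|=1$. Put $\Lambda':=\Lambda+p|\zeta|$, $u':=(\Lambda'/2)^{2/3}$, and $U:=u'+p$. Consider $b^{[q]}$ evaluated at $q\le p$ of these complex frequencies. By Lemma~\ref{L2.2} and Equations (\ref{E2.d}) and (\ref{E2.f}), it is a superposition, of total variation at most $C^pq!$, of terms
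$$\Gamma(j+\tfrac12)\Gamma(\nu)^{-1}P_{2j}\,t^\omega e^{-tV},\qquad e:=d-2j\le2q,\quad2\omega=e+q\,.$$
Here $|P_{2j}|\le C^pU^{3e/2}$ and $\Gamma(j+\frac12)\Gamma(\omega+2)\le C^p\Gamma(\nu)$. The imaginary parts of the shifts are at most $p$ in absolute value, so $V$ is within $Cp\Lambda'$ of $[0,u'^3]$. Lemma~\ref{L3.2} and (\ref{E4.a}) give
$$\|b^{[q]}\|_{u'}\le C^pq!\,p^{-3q/2}U^{1/2}\,.$$
By Lemma~\ref{L2.1}~(2),
$$E'=-\sum_{j\ge0}(-\partial_s^{-1}\kappa\partial_s^{-1}\kappa)^j\partial_s^{-1}b,\qquad Z=\partial_s^{-1}(\kappa E')\,.$$
In the term containing $b^{[q]}$, where $q\ge1$, we divide by sums of $q,q+1,\dots,p$ frequencies. A sum of $m$ of them has modulus at least $m$. Since $q!\,p^{-3q/2}/(p-q)!\le C^pp!^{-1/2}$, we obtain $\|F^{[p]}(l+\zeta)\|_{u'}\le C^pp!^{-1/2}U^{1/2}$ in all three cases.

Each coefficient of $F^{[p]}(l+\zeta)$ is a polynomial in $\zeta$. Integrating over the boundary of the strip $|\im\zeta|\le1$, we therefore have
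$$F^{[p]}(l)=\frac1{2\pi i}\int F^{[p]}(l+\zeta)e^{-\zeta^2}\frac{d\zeta}\zeta\,.$$
Now $u'-u\le(p|\zeta|)^{2/3}$, so $\varpi(u'-u)\le C^pe^{|\zeta|^2/2}$. The estimate follows from Equation (\ref{E3.a}). Finally, $pH^{[p]}(l)=E^{[p-1]}(l_2,\dots,l_p)$.
\end{proof}

The following is the central estimate of the paper.

\begin{theorem}\label{T4.1}
Let $p\ge2$, let $l\in\R^p$ satisfy $\sum l_i=0$, and let $K:=\sum_{i\ge3}|l_i|$.
\begin{enumerate}
\item $\|H^{[p]}(l)\|_u\le C^pp!^{-1/2}\br K^C\br\Lambda^{-4}$.
\item Fix $p$ and $l_3,\dots,l_p$, and let $l_1=k\to\pm\infty$. Then
$$\left\|p(p-1)k^4H^{[p]}(l)-4\pi^{-1/2}\Phi_{p-2}T^{p-2}Q_k\right\|_{u_k}\to0\,.$$
\end{enumerate}\end{theorem}

\begin{proof}
By Lemma~\ref{L4.1}, we may assume that $\Lambda$ is large and that $K+p\le\Lambda^{1/3}$. Then $|l_1|$ and $|l_2|$ lie in $[\Lambda-K,\Lambda]$, and $U:=u+p\asymp u$. Apply Lemma~\ref{L2.1}~(3), with mean values in place of integrals in $s$, to
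$$h_1=e^{il_1s},\qquad h_2=e^{il_2s},\qquad\kappa=\textstyle\sum_{j\ge3}\epsilon_je^{il_js},$$
where the $\epsilon_j$ are formal variables with $\epsilon_j^2=0$. The corresponding motions are
$$\rho_i=-\sum_{j\ge0}(-\partial_s^{-1}\kappa\partial_s^{-1}\kappa)^j\partial_s^{-2}h_i,\qquad v_i=-\partial_s^{-1}(\kappa\rho_i),\qquad\vartheta_i=\partial_s^{-1}h_i\,.$$
Each $\partial_s^{-1}$ here contributes a factor of modulus at most $2/\Lambda$. Take the coefficient of $\epsilon_3\cdots\epsilon_p$ and divide by $(p-2)!$. The left side becomes $p(p-1)H^{[p]}(l)$, and the right side becomes an average over the orderings of $l_3,\dots,l_p$.

In the terms containing $Z$ or $b$, these series are evaluated only at frequencies among $l_3,\dots,l_p$. By Lemma~\ref{L4.1} and Equation (\ref{E3.a}), such terms have $\|\cdot\|_u$ norm at most $C^pp!^{-1/2}\Lambda^Ce^{-cu}$. They may be ignored in both assertions.

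Consider the part of $-\tau(\rho_1\cM\rho_2\cM)$ in which the two factors $\cM$ have degrees $q_1$ and $q_2$ in $\kappa$, and let $q:=q_1+q_2$. The factors $\rho_i$ contribute at most $C^p\Lambda^{-4-(p-2-q)}$. By Lemma~\ref{L2.2} and Equations (\ref{E2.e}) and (\ref{E2.f}), what remains is a superposition, of total variation at most $C^pq!$, of terms
$$I=\frac{2\Gamma(j+\frac12)}{\Gamma(\nu_1)\Gamma(\nu_2)}\int_0^1\theta^{\nu_1-1}(1-\theta)^{\nu_2-1}P_{2j}(\theta)\,t^\omega e^{-tV(\theta)}d\theta\,.$$
Here $e:=\deg P-2j\le2q$, $2\omega=e+q-1$, and $|P_{2j}|\le C^pU^{3e/2}$. Also $\Gamma(j+\frac12)\Gamma(\omega+2)\le C^p|\Gamma(\nu_1)\Gamma(\nu_2)|$. The shifts of one factor are $O(K)$, and those of the other are $l_2+O(K)$. Thus
$$V(\theta)=\theta(1-\theta)\Lambda^2+O(\Lambda K),\qquad\Lambda K\le Cu^2\,.$$
We may therefore apply Lemma~\ref{L3.2} at the level $u(1-(\theta-\frac12)^2)$. Returning to the level $u$ by Equation (\ref{E3.a}) gains the factor
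\begin{equation}\label{E4.b}
\exp\left(-\tfrac12Au(\theta-\tfrac12)^2\right).
\end{equation}
The integral of this factor is $O(U^{-1/2})$, which cancels the $U^{1/2}$ in (\ref{E4.a}). On $|\theta-\frac12|\ge\frac14$, a finite part is removed by one integration by parts. This costs at most $C^p\Lambda^C$, and the power of $\Lambda$ is absorbed by (\ref{E4.b}). Consequently
\begin{equation}\label{E4.c}
\|I\|_u\le C^pp^{-3q/2}(p/U)^{q-e/2}\,.
\end{equation}
As $\Lambda\ge p$, we have $q!\,p^{-3q/2}\Lambda^{-(p-2-q)}\le C^pp!^{-1/2}$. Assertion (1) follows.

We turn to Assertion (2). There $u=u_k+o(1)$. By the estimates just made, only the terms with $q=p-2$ and $e=2q$ survive in the limit. For these, $j=0$, $\nu_i=\frac12(3q_i-1)$, and the $\rho_i$ contribute $k^{-4}(1+o(1))$. Moreover,
$$P_0(\theta)=(1-\theta)^{2q_1}\theta^{2q_2}k^{2q}+O(|k|^{2q-1})\,.$$
By (\ref{E4.b}), we may put $\theta=\frac12$ in all factors except the exponential. We may also replace $V(\theta)$ by $\theta(1-\theta)k^2$. Indeed, the difference is $O(|k|)$, while by Lemma~\ref{L3.2} a derivative in $V$ gains $U^{-2}\asymp|k|^{-4/3}$. Set $Q_{q,k}:=(k/2)^{2q}t^{3q/2}Q_k$. By the second statement of Lemma~\ref{L2.2} and by Equations (\ref{E1.a}) and (\ref{E1.b}),
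\begin{align*}
p(p-1)k^4H^{[p]}(l)&=16\sqrt\pi\,2^{-3q/2}\sum_{q_1+q_2=q}\frac{g_{q_1}g_{q_2}}{\Gamma(\frac{3q_1-1}2)\Gamma(\frac{3q_2-1}2)}\,Q_{q,k}+o(1)\\
&=4\pi^{-1/2}\Phi_qQ_{q,k}+o(1)\,.
\end{align*}
The powers $t^{n/2}$ with $n\le2$ are $o(1)$ by Lemma~\ref{L3.1}~(1). Comparing coefficients shows that
$$TQ_{q,k}=Q_{q+1,k}-\tfrac32q\,t^{1/2}Q_{q,k}-\tfrac12(k/2)^{2q}t^{3q/2}\,.$$
The second term on the right is $O(1/u)$, by the argument for (\ref{E4.c}) with $\omega$ increased by $\frac12$. The third is $o(1)$ by Lemma~\ref{L3.1}~(1). Since $T$ is bounded, induction gives $Q_{q,k}=T^qQ_k+o(1)$.
\end{proof}

Let $w(k):=\br k^{11/6}e^{-Au_k/2}$. Let $\cG$ be the Banach space of real periodic functions with $\sup_k|\hat\kappa(k)|/w(k)<\infty$. Its elements are of class $G^{3/2}$. Given distinct points $s_1,\dots,s_m$ of $\R/2\pi\mathbb Z$ and $x\in\cX^m$, define an element of $\cG$ of mean zero by
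\begin{equation}\label{E4.d}
h[x](s):=\sum_{j=1}^m\sum_{k\ne0}x_j(|k|)\,w(k)\,e^{ik(s-s_j)}\,.
\end{equation}

\begin{lemma}\label{L4.2}
The map $\cH:\cG\to\cS$ is given by an everywhere convergent power series. Let $\kappa_0$ be real analytic, and let $\cH'$ and $\cH''$ be the derivatives at $\kappa_0$.
\begin{enumerate}
\item $\cH(\kappa_0)\in\cS_0$. The map $\cH'$, and the map $\cH''(\psi,\cdot)$ for any trigonometric polynomial $\psi$, take bounded sets to negligible sets.
\item As $x$ and $x'$ range over a bounded subset of $\cX^m$, the following differences form a negligible set:
$$\cH''(h[x],h[x'])-\sum_{j=1}^m\Phi(\kappa_0(s_j)T)\,\Sigma(x_jx_j')\,.$$
\end{enumerate}\end{lemma}

\begin{proof}
Consider the $p$-linear term in Equation (\ref{E2.a}). At the cost of a factor $p^2$, assume that $l_1$ is the largest frequency and $l_2$ the smallest. For $0\le a'\le a$ we have $u_{a+a'}\le u_a+\frac23u_{a'}$. Applying this to the positive and to the negative frequencies gives
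$$\prod_iw(l_i)\le\br\Lambda^{11/3}e^{-Au}\prod_{i\ge3}\br{l_i}^{11/6}e^{-Au_{l_i}/6}\,.$$
For fixed $l_3,\dots,l_p$, there are $O(\br\Lambda^{1/3})$ values of $l_1$ for which $u$ lies in a given unit interval. Since $\frac{11}3-4+\frac13=0$, Theorem~\ref{T4.1}~(1) and Lemma~\ref{L3.1}~(2) show that the $p$-linear term has norm at most $C^pp!^{-1/2}$. This proves the first statement.

The Fourier series of $\kappa_0$ converges absolutely in $\cG$. It therefore suffices to treat a single $p$ and a single choice of Fourier modes for the factors $\kappa_0$. In Assertion (1), the relation $\sum l_i=0$ then leaves one series $H^{[p]}(l)$, and this lies in $\cS_0$.

In Assertion (2), fix $l_3,\dots,l_p$ with sum $l_*$, so that $l_1=k$ and $l_2=-k-l_*$. We have $w(k+l_*)/w(k)\to1$ and $x_j'(|k+l_*|)-x_j'(|k|)=O(|k|^{-1/3})$. By Theorem~\ref{T4.1}~(2), the coefficient of $\hat\kappa_0(l_3)\cdots\hat\kappa_0(l_p)$ is, up to a negligible error,
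$$8\sqrt\pi\,\Phi_{p-2}T^{p-2}\sum_{j,j'}e^{il_*s_{j'}}\sum_{k\ne0}e^{ik(s_{j'}-s_j)}x_j(|k|)x'_{j'}(|k|)\,|k|^{-1/3}e^{-Au_k}Q_k\,.$$
If $j\ne j'$, summation by parts and Lemma~\ref{L3.1}~(3) gain a factor $|k|^{-1/3}$, so these terms are negligible. Summing the terms with $j=j'$ over $l_3,\dots,l_p$ produces $\kappa_0(s_j)^{p-2}$. Summing over $p$ completes the proof.
\end{proof}

\section{Prescribing the heat trace asymptotics}\label{S5}

We now use the oscillation of $\Phi$. It provides a perturbation on which the second variation is asymptotically zero, but at which that quadratic map is essentially a submersion. Write $B(x,x'):=\cH''(h[x],h[x'])$.

\begin{lemma}\label{L5.1}
Let $\kappa_0$ be real analytic, non-constant, and of mean $1$. There exist $A$, points $s_j$ at which the values of $\kappa_0$ are distinct, a vector $x^0\in\cX^m$ of positive constant sequences, a constant $M$, and a negligible set $\cK$ such that:
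\begin{enumerate}
\item $B(x^0,x^0)\in\cS_0$.
\item If $\|Y\|\le1$, there is $x$ with $\|x\|\le M$ and $\operatorname{dist}(Y-B(x^0,x),\cK)\le\frac14$.
\end{enumerate}\end{lemma}

\begin{proof}
The range of $\kappa_0$ contains a non-trivial compact interval $I\subset(0,\infty)$. By Equation (\ref{E1.b}),
$$\Phi(i\omega)=-2\pi\omega^2\exp\left(-2^{2/3}\alpha_1e^{i\pi/3}\omega^{2/3}\right)(1+o(1))\quad\text{as }\omega\to+\infty\,.$$
Choose $A$, and hence $\omega_0=(A/3)^{3/2}$, so large that $\Phi(i\omega_0\kappa)$ is non-zero for $\kappa\in I$ and makes a full turn about the origin. Pick $\kappa_1,\kappa_2,\kappa_3\in I$ so that $0$ is interior to the triangle with vertices $\Phi(i\omega_0\kappa_j)$.

The operator-valued function $\kappa\mapsto\Phi(\kappa T)$ is entire. By the Hahn--Banach theorem, the closed real span of its values on $I$ contains its Taylor coefficients at $0$. Since $\Phi_0=1$ and $\Phi_1=-\sqrt{\pi/2}\ne0$, this span contains $1$ and $T$. Given $\epsilon>0$, we can thus add points $\kappa_4,\dots,\kappa_m\in I$ and find real numbers $\beta_j,\beta_j'$ with
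$$\Big\|\sum\beta_j\Phi(\kappa_jT)-1\Big\|<\epsilon,\qquad\Big\|\sum\beta_j'\Phi(\kappa_jT)-T\Big\|<\epsilon\,.$$
Choose $s_j$ with $\kappa_0(s_j)=\kappa_j$. By the choice of the triangle, there are $x_j^0>0$ such that the real entire function $\sum_j(x_j^0)^2\Phi(\kappa_j\zeta)$ vanishes at $\zeta=i\omega_0$. This function is then divisible by $\zeta^2+\omega_0^2$. As $T$ preserves $\cS_0$, Assertion (1) follows from Lemmas~\ref{L4.2}~(2) and \ref{L3.3}~(2).

By Lemma~\ref{L3.1}~(4), we may write $Y=Y^{(1)}+TY^{(2)}$, where the $Y^{(i)}$ are even and have norm at most $C$. Let $x^{(1)},x^{(2)}\in\cX$ be assigned to them by Lemma~\ref{L3.3}~(1), and put
$$x_j:=(\beta_jx^{(1)}+\beta_j'x^{(2)})/x_j^0\,.$$
By Lemma~\ref{L4.2}~(2), $Y-B(x^0,x)$ is within $C\epsilon$ of a fixed negligible set, where $C$ depends only on $A$. We take $C\epsilon\le\frac14$.
\end{proof}

\begin{remark}\label{R5.1}\rm
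Suppose we add to $h[\cdot]$ a bounded operator of finite rank whose values are trigonometric polynomials. By Lemma~\ref{L4.2}~(1), Lemma~\ref{L5.1} remains true with a larger set $\cK$.
\end{remark}

We shall solve the resulting equations by the iteration of Graves \cite{Gr}.

\begin{lemma}\label{L5.2}
Let $\mathcal L$ be a bounded linear map between Banach spaces. Suppose that for each $Y$ there is $x$ with $\|x\|\le M\|Y\|$ and $\|\mathcal Lx-Y\|\le\frac12\|Y\|$. Let $G$ be $C^1$ on the ball $\|x\|<r$, with $\|G'-\mathcal L\|\le(4M)^{-1}$ there and $\|G(0)\|<r(4M)^{-1}$. Then $G$ has a zero in this ball.
\end{lemma}

\begin{proof}
Starting at $0$, repeatedly subtract the vector assigned to the current value of $G$. Each step reduces $\|G\|$ by a factor $\frac34$, and the steps have total length at most $4M\|G(0)\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $\kappa_0$ be the curvature of $\partial\Omega$, and apply Lemma~\ref{L5.1}. By Lemma~\ref{L3.1}~(1), we can choose $\delta$ so that $Y^*:=\sum c_nt^{n/2}$ lies in $\cS_0$ whenever $c_n=O(\delta^nn!)$.

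A function $\kappa$ of mean $1$ is the curvature of the curve
\begin{equation}\label{E5.a}
X_\kappa(s):=\int_0^s\exp\Big(i\int_0^{s'}\kappa\Big)ds'\,.
\end{equation}
If $\kappa$ is near $\kappa_0$ and $X_\kappa(2\pi)=0$, this curve bounds a domain. The derivative of $X_\kappa(2\pi)$ at $\kappa_0$ in the direction $\vartheta'$ is $i\int X_{\kappa_0}'\vartheta\,ds$. It maps some two dimensional space of trigonometric polynomials of mean zero onto $\C$. By Remark~\ref{R5.1}, we may assume that it annihilates every $h[x]$. For small $\varepsilon$ and $\|x\|\le1$, the implicit function theorem then gives $\chi(\varepsilon,x)$ in that two dimensional space, bounded together with its $x$ derivative, such that
$$\kappa_{\varepsilon,x}:=\kappa_0+\varepsilon h[x^0+x]+\varepsilon^2\chi(\varepsilon,x)$$
is the curvature of a closed curve. Set $G(x):=\varepsilon^{-2}(\cH(\kappa_{\varepsilon,x})-Y^*)$. By Lemma~\ref{L4.2}, we have in $C^1$ on the unit ball
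\begin{align*}
G(x)={}&\left\{\varepsilon^{-2}(\cH(\kappa_0)-Y^*)+\cH'\big(\varepsilon^{-1}h[x^0+x]+\chi\big)+\tfrac12B(x^0,x^0)\right\}\\
&+B(x^0,x)+\tfrac12B(x,x)+O(\varepsilon)\,.
\end{align*}
For fixed $\varepsilon$, the values of the expression in braces, and of its derivative on unit vectors, form a negligible set.

Let $\mathcal P_N$ be the span of the $t^{n/2}$ with $n<N$. A negligible set tends to zero uniformly in $\cS/\mathcal P_N$ as $N\to\infty$. So for large $N$, the map $\mathcal L:=B(x^0,\cdot)$ into $\cS/\mathcal P_N$ satisfies the hypothesis of Lemma~\ref{L5.2} with the constant $2M$. Choose $r$ small, then $\varepsilon$ small, and then $N$ large. Lemma~\ref{L5.2} gives $x$ with $G(x)\in\mathcal P_N$. The domain with curvature $\kappa_{\varepsilon,x}\in\cG$ has $a_n=c_n$ for $n\ge N$. Since $\varepsilon$ may be taken arbitrarily small, the proof is complete.
\end{proof}

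\section{Ellipses}\label{S6}

To control the first $N$ coefficients as well, we must show that an ellipse is not a critical point of any combination of the $a_n$. Infinite combinations have to be included. We do this by continuing the first variations to a point at infinity of the complex conic.

\begin{lemma}\label{L6.1}
Let $\kappa=cs^{-3}+O(s^{-4})$ be holomorphic at $s=\infty$, with $c\ne0$. Then $b_n$ vanishes at $\infty$ to order exactly $n+2$ if $n\ge3$ is odd, and to order exactly $n+4$ if $n\ge4$ is even.
\end{lemma}

\begin{proof}
A monomial of degree $p$ in $b_n$ is $O(s^{-n-2p})$. It contains $n-p$ derivatives, and this number is even by reflection invariance. If $n$ is odd, the linear term is a non-zero multiple of $\kappa^{(n-1)}$, by Equation (\ref{E2.g}) and Lemma~\ref{L2.1}~(2). This settles the odd case.

Let $n$ be even. We must show that the quadratic part of $b_n$ does not vanish on $s^{-3}$. Apply Equation (\ref{E2.c}) locally along the family $\kappa=-\varepsilon f''$, with $\rho=f+O(\varepsilon^2)$ and $v=O(\varepsilon)$. The coefficient of $\varepsilon^2$ in $\cN$ is $\mu f\mu f\mu$ plus terms $P\mu\tilde P$, where $P$ and $\tilde P$ are differential operators. The latter terms have density zero, since $\tau(\psi P\mu\tilde P)=\tau(\tilde P\psi P\mu)=0$ for every test function $\psi$. Now take $f=s^{-1}=\int_0^\infty e^{-\lambda s}d\lambda$. By homogeneity, the quadratic part of $b_n$ is a non-zero multiple of $s^{-n-4}I_q$, where $q=\frac n2+1\ge3$ and
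$$I_q:=\int_\R[\epsilon^{2q+1}]\left\{\mu(\xi-\epsilon)\mu(\xi+\epsilon)\int_{\xi-\epsilon}^{\xi+\epsilon}\mu(\xi')d\xi'\right\}d\xi\,.$$
Here $z=1$, and the bracket denotes a Taylor coefficient.

A primitive of $\mu$ is $\frac12(\xi\mu+\operatorname{arcsinh}\xi)$. The two terms arising from $\xi\mu$ become cubic polynomials in $\epsilon$ after translating $\xi$ by $\pm\epsilon$, so they do not contribute. In the remaining term, substitute $\xi\pm\epsilon=\sinh(\sigma\pm\sigma')$. With $X:=\sinh\sigma'=\epsilon/\cosh\sigma$, we get
$$I_q=\int_\R[\epsilon^{2q+1}]\left\{\frac{(\cosh^2\sigma+X^2)^2}{\cosh\sigma}\cdot\frac{\operatorname{arcsinh}X}{\sqrt{1+X^2}}\right\}d\sigma\,.$$
These substitutions depend on $\epsilon$, but they are legitimate. At a cutoff $|\xi|=R$, they create boundary terms which are holomorphic and $O(R^5)$ for $|\epsilon|\le R/4$. The coefficient of $\epsilon^{2q+1}$ in such a term is $O(R^{4-2q})$.

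Let $e_j:=\int_0^1(1-x^2)^jdx$. Then
$$\frac{\operatorname{arcsinh}X}{\sqrt{1+X^2}}=\sum_j(-1)^je_jX^{2j+1},\qquad\int_\R\frac{d\sigma}{\cosh^{2j+2}\sigma}=2e_j\,.$$
Hence $I_q=4(-1)^q(e_qe_{q-2}-e_{q-1}^2)$. This is non-zero by the strict Cauchy--Schwarz inequality.
\end{proof}

Let $\kappa_0$ be the curvature of an ellipse with semi-axes $r_1>r_2$, with $s=0$ at an end of the minor axis. For $\kappa\in\cG$ of mean $1$ and near $\kappa_0$, consider the following four smooth real functionals of the curve (\ref{E5.a}): the two components of $X_\kappa(2\pi)$, the area $\frac12\im\int\overline{X_\kappa}X_\kappa'ds$, and the height $\max\im X_\kappa$. Let $\tilde\cH(\kappa)$ be the series $\cH(\kappa)$ with these four numbers inserted as the coefficients of $t^{-1/2}$, $1$, $t^{1/2}$, and $t$. Let $\tilde\cH'$ and $\tilde\cH''$ be the derivatives at $\kappa_0$.

\begin{lemma}\label{L6.2}
The image under $\tilde\cH'$ of the trigonometric polynomials of mean zero is dense in $\cS_0$.
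\end{lemma}

\begin{proof}
Let $F$ be a bounded functional on $\cS_0$ which annihilates this image, and let $F_n:=F(t^{n/2})$. By Lemma~\ref{L3.1}~(1), $|F_n|\le C^{n+1}/n!$ for $n\ge0$. By continuity, $F$ annihilates $\tilde\cH'h$ for every real analytic $h$ of mean zero. Take $h$ coming from a real analytic motion. The curve remains closed to first order. The height varies at the rate $\rho(0)+\rho(\pi)$, since the minor axis is a double normal. By Lemma~\ref{L2.1}~(1),
$$F_2\{\rho(0)+\rho(\pi)\}+\int\Big\{F_1+\sum_{n\ge3}F_nb_n\Big\}\rho\,ds=0\quad\text{whenever}\quad\int\kappa_0\rho\,ds=0\,.$$
By Lemma~\ref{L2.3}, the sum converges locally uniformly wherever $\kappa_0$ is holomorphic. It follows that $F_2=0$ and that, for some constant $\lambda$,
\begin{equation}\label{E6.a}
F_1+\lambda\kappa_0+\sum_{n\ge3}F_nb_n=0\,.
\end{equation}
This identity persists under analytic continuation in $s$.

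In the parametrization $(r_1\cos\varphi,r_2\sin\varphi)$, we have
$$(ds/d\varphi)^2=r_1^2\sin^2\varphi+r_2^2\cos^2\varphi,\qquad\kappa_0=r_1r_2(ds/d\varphi)^{-3}\,.$$
The first expression is positive on the ray $\varphi\in\frac\pi2+i[0,\infty)$. Since $r_1\ne r_2$, near the end of this ray $ds/d\varphi$ is a convergent series in odd powers of $e^{i\varphi}$, beginning with a non-zero multiple of $e^{-i\varphi}$. So $1/s$ is a local coordinate there, and $\kappa_0=cs^{-3}+O(s^{-4})$ with $c\ne0$.

By Lemma~\ref{L2.3} with $R=C/|s|$, the series in (\ref{E6.a}) converges uniformly near $s=\infty$. By Lemma~\ref{L6.1}, the functions $1,\kappa_0,b_3,b_4,\dots$ vanish there to pairwise distinct orders. Hence all the coefficients in (\ref{E6.a}) are zero. Finally, $F_{-1}=F_0=0$, because the derivative of $X_\kappa(2\pi)$ maps onto $\C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Apply Lemma~\ref{L5.1}, and replace $h[x](s)$ by
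$$2^{-1/2}\{h[x](s)-h[x](s+\pi)\}\,.$$
As $\kappa_0$ has period $\pi$, the $2m$ points $s_j$ and $s_j+\pi$ are distinct. By Lemma~\ref{L4.2}~(2) applied to these points, the conclusions of Lemma~\ref{L5.1} are unaffected. Now $h[x]$ is $\pi$-antiperiodic, while $E$ is $\pi$-periodic. Thus $\cH'h[x]=0$. After a finite rank correction by antiperiodic trigonometric polynomials, we may assume that $\tilde\cH'h[x]=0$ for all $x$. Lemma~\ref{L5.1} holds for $\tilde B(x,x'):=\tilde\cH''(h[x],h[x'])$, by Remark~\ref{R5.1} and because $\tilde\cH-\cH$ takes values in a four dimensional subspace of $\cS_0$.

By Lemma~\ref{L6.2} and compactness, there is a finite dimensional space $\mathcal T$ of trigonometric polynomials of mean zero such that $\cK$ lies within $\frac14$ of the image under $\tilde\cH'$ of a bounded subset of $\mathcal T$. Therefore
$$\mathcal L(x,\psi):=\tilde B(x^0,x)+\tilde\cH'\psi,\qquad\mathcal L:\cX^m\oplus\mathcal T\to\cS,$$
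satisfies the hypothesis of Lemma~\ref{L5.2} for some constant $M$. For a further trigonometric polynomial $\psi_0$ of mean zero, set
$$G(x,\psi):=\varepsilon^{-2}\left\{\tilde\cH\big(\kappa_0+\varepsilon h[x^0+x]+\varepsilon^2(\psi_0+\psi)\big)-\tilde\cH(\kappa_0)\right\}+t\,.$$
As $\varepsilon\to0$, this converges in $C^1$ on bounded sets to
$$\left\{\tfrac12\tilde B(x^0,x^0)+t+\tilde\cH'\psi_0\right\}+\mathcal L(x,\psi)+\tfrac12\tilde B(x,x)\,.$$
First choose $r$ small. Next use Lemmas~\ref{L5.1}~(1) and \ref{L6.2} to choose $\psi_0$ so that the expression in braces has norm less than $r(8M)^{-1}$. For every sufficiently small $\varepsilon>0$, Lemma~\ref{L5.2} gives a zero of $G$ of norm less than $r$.

The corresponding function $\kappa$ is the curvature of a closed strictly convex curve. The domain $\Omega_1$ which it bounds has the same area, the same perimeter, and the same series $\cH$ as the ellipse. This is Assertion (1).

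The height of $\Omega_1$ is $2r_2-\varepsilon^2$. Its minimal width is attained by a double normal, so $\ell(\Omega_1)\le4r_2-2\varepsilon^2$. On the other hand, every periodic billiard orbit in a convex body has length at least four times the inradius \cite{Gh}, so $\ell(\Omega)=4r_2$. This is Assertion (2).

Finally, $\kappa\in\cG$, and as $k\to+\infty$,
$$\hat\kappa(k)/w(k)=\varepsilon\,2^{-1/2}(1-(-1)^k)\sum_j(x_j^0+x_j(k))e^{-iks_j}+o(1)\,.$$
For $x=0$, the right side has mean square $\varepsilon^2\sum_j(x_j^0)^2>0$ with respect to $k$. If $r$ is small, it therefore does not tend to zero. So $\kappa$ is not of class $G^\gamma$ for any $\gamma<\frac32$.
\end{proof}

\section{Gevrey regularity}\label{S7}

We conclude with the proof of Theorem~\ref{T4}. Take $A=1$, and let $n\ge3$ and $u:=\frac32(n+1)$. Then $|z|^{n+1}\le\Psi^u\le u^u\varpi(\Psi-u)$. So the coefficient of $t^{n/2}$ in a series $Y$ is at most $u^u\|Y\|_u/\Gamma(\frac n2+2)$ in absolute value. Put
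$$\Lambda_n:=2u^{3/2}\asymp n^{3/2},\qquad d_n:=2^{-n}/\Gamma(\tfrac n2+2)\,.$$
Rescale $l$ so that $\Lambda=\Lambda_n$, apply Theorem~\ref{T4.1}~(1), and use the homogeneity of $H_n^{[p]}$. For some integer $C_1$, this gives
\begin{equation}\label{E7.a}
|H_n^{[p]}(l)|\le C^pp!^{-1/2}\,d_n\,\Lambda^{n-1-p}\Lambda_n^{p-2}\br{K\Lambda_n/\Lambda}^{C_1}\,.
\end{equation}
Since $K\le2\Lambda$, the last factor may be replaced by $n^C$. In that form, the estimate also holds at $l=0$ by continuity.

Suppose that Condition (1) holds. Then $|\hat\kappa(k)|\le Ce^{-c|k|^{1/\gamma}}$, and hence
$$\sum_l\Lambda^{n-1-p}\prod_i|\hat\kappa(l_i)|\le C^nn^{\gamma(n-p)}\,.$$
As $\gamma\ge\frac32$, Equation (\ref{E7.a}) yields Condition (2). Clearly (2) implies (3).

Suppose that Condition (1) fails. Let $M_j:=\|k^j\hat\kappa\|_{\ell^2}$. The sequence $(M_j/j!^\gamma)^{1/j}$ is unbounded. Choose an index $j$ at which it attains a new maximum $R$; both $j$ and $R$ may be taken arbitrarily large. Then
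$$M_j=R^jj!^\gamma,\qquad M_i\le CR^ii!^\gamma\quad(0\le i\le j)\,.$$
Let $n=2j+3$. By Equation (\ref{E2.g}) and Stirling's formula, the term $p=2$ in Equation (\ref{E2.a}) contributes at least $c\,d_nM_j^2$ to $(-1)^ja_n$. We show that the other terms contribute $o(d_nM_j^2)$. Let $\Lambda^*:=\frac12R(j/e)^\gamma$, which exceeds $\Lambda_n$ when $R$ is large.

By Equation (\ref{E7.a}), the frequencies with $\Lambda\le\Lambda^*$ contribute at most
$$Cn^Cd_n(\Lambda^*)^{2j}\le Cn^C4^{-j}d_nM_j^2\,.$$
If $\Lambda>\Lambda^*$, then $\Lambda_n/\Lambda\le C/R$ because $\gamma\ge\frac32$. Hence
\begin{equation}\label{E7.b}
|H_n^{[p]}(l)|\le C^pd_nR^{2-p}\Lambda^{2j}\prod_{i\ge3}\br{l_i/R}^{C_1}\,,
\end{equation}
where we may take $l_1$ and $l_2$ to be the extreme frequencies. Separate the non-negative frequencies from the negative ones. The absolute values in each group sum to $\Lambda$. A group with $q$ members gives rise to the sequence
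$$f_q(\Lambda):=\Lambda^j\sum_{\substack{k_1+\dots+k_q=\Lambda\\0\le k_i\le k_1}}|\hat\kappa(k_1)|\prod_{i\ge2}\br{k_i/R}^{C_1}|\hat\kappa(k_i)|\,.$$
Since $k_1$ is largest, $\Lambda^j\le q\sum_\alpha\frac{j!}{\alpha!}k^\alpha$, where $\alpha$ runs over the multi-indices of length $j$ with $\alpha_1=\max\alpha_i$. For such $\alpha$, we have $j!/\alpha!\ge\prod_{i\ge2}2^{\alpha_i}$, and $\alpha_i\le j/2$ for $i\ge2$. The Cauchy--Schwarz inequality gives, for $i\ge2$,
\begin{align*}
\sum_k|k|^{\alpha_i}\br{k/R}^{C_1}|\hat\kappa(k)|&\le CR^{1/2}(M_{\alpha_i}+R^{-C_1-1}M_{\alpha_i+C_1+1})\\
&\le CR^{\alpha_i+1/2}\alpha_i!^\gamma\br{\alpha_i}^C\,.
\end{align*}
By Young's inequality,
$$\|f_q\|_{\ell^2}\le C^qR^{(q-1)/2}M_j\sum_\alpha(\alpha!/j!)^{\gamma-1}\prod_{i\ge2}\br{\alpha_i}^C\le C^qR^{(q-1)/2}M_j\,.$$
We combine this with (\ref{E7.b}), sum over the at most $2^p$ sign patterns, and apply the Cauchy--Schwarz inequality in $\Lambda$. The frequencies with $\Lambda>\Lambda^*$ then contribute at most
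$$d_nM_j^2\sum_{p\ge3}C^pR^{-(p-2)/2}=O(R^{-1/2})\,d_nM_j^2\,.$$
Thus $(-1)^ja_n\ge c\,d_nR^{2j}j!^{2\gamma}\ge(cR)^{n-3}n!^{\gamma-1/2}$ along a sequence on which $j$ and $R$ tend to infinity. So Condition (3) fails, and Theorem~\ref{T4} is proved.\hfill\qed

\end{document}
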